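\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathfrak H}
\newcommand{\Cov}{\mathcal C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Periods of binary sextics and Siegel modular forms]
{Periods of Binary Sextics and Siegel Modular Forms of Degree Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Cl\'ery, Faber and van der Geer
that all vector-valued Siegel modular forms of degree $2$, with or without
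character, come from covariants of binary sextics. One estimate for period
matrices replaces the moduli stacks and their compactifications.
\end{abstract}

\maketitle

\section{Introduction}

In the 1960s Igusa embedded the ring of scalar-valued Siegel modular forms of
degree $2$ in the ring of invariants of binary sextics, see \cite{Igusa1967}.
Cl\'ery, Faber and van der Geer \cite{CFG} carried this over to the ring $M$ of
vector-valued forms and the ring $\Cov$ of covariants. They obtained inclusions
$$
M\subset \Cov\subset M_{\chi_{10}}
$$
and showed that the second one is substitution of $\chi_{6,3}/\chi_5$ for the
sextic. Here $\chi_5$ is the product of the even theta constants,
$\chi_{10}=\chi_5^2$, and $\chi_{6,3}$ is the product of the gradients of the odd
theta functions. Thus every modular form on $\Sp(4,\ZZ)$, with or without
character, is a covariant evaluated at $\chi_{6,3}$ times a power of $\chi_5$.
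The aim of this note is to give a simpler proof of these statements.

A modular form is easily evaluated on sextics whose discriminant $D$ is not
zero. The difficulty, as Kieffer, Page and Robert point out in
\cite[proof of Theorem 3.9]{KPR}, is to see that the result is a polynomial.
In \cite{CFG} one presents $\mathcal M_2$ as a quotient stack, embeds it in
$\mathcal A_2$ by the Torelli morphism, extends the Hodge bundle and its
sections to a toroidal compactification, and identifies the extended bundle
over nodal curves. The shorter account in van der Geer's survey \cite{vdG2021}
rests on the same foundations, as does the recent treatment of level $2$ in
\cite{CG}. That method has the merit of working in positive characteristic too.

Over $\CC$ one can argue as follows. The Gram matrix of the differentials
$t\,dt/y$ and $dt/y$ on the curve $y^2=f(t,1)$ is an integral with $|f|$ in the
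denominator. So it is bounded from \emph{below} when $f$ is bounded, however
the roots of $f$ collide, and this is the only bound that a cusp form requires.
It follows that a cusp form gives a locally bounded homogeneous function of
$f$, hence a polynomial, and Fatou's lemma shows that $D$ divides it. The rest
is a comparison of degrees.

We use no moduli spaces, compactifications or singular curves. Nor do we use
Torelli's theorem, Thomae's formula, the divisor of $\chi_{10}$, Igusa's
structure theorem or a dimension formula. What we quote are the basic facts on
Siegel modular forms listed in Section \ref{forms}, the irreducibility of $D$,
Riemann's bilinear relations, and the fact that the two theta products in the
statement are cusp forms.

Several ingredients have earlier sources. Evaluation of modular forms on
periods is classical; for vector-valued forms see \cite[\S 3]{KPR}.
Lemma \ref{decay} is the usual estimate behind Hecke's bound, and
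Lemma \ref{open} is the classical local Torelli theorem, for which we include a
direct proof. The degree count that identifies the covariant of
$\chi_5\chi_{6,3}$ appears in \cite[\S 5]{vdG2021}. Controlling extensions of
sections by the Hodge metric is a familiar idea, cf.\ \cite{Fujita, Mumford}.
Our contribution is the proof of Proposition \ref{key} and the observation that
no other information about the boundary is needed.

\section{Modular Forms of Degree Two}\label{forms}

Let $V_j$ be the space of complex binary forms of degree $j$ in the row vector
$x=(x_1,x_2)$. For $p\in V_j$ we write $\|p\|$ for the sum of the absolute
values of its coefficients. The representation $\Sym^j\otimes\det^k$ of
$\GL(2,\CC)$ is realized on $V_j$ by
$$
(\rho_{j,k}(A)\,p)(x)=\det(A)^k\,p(xA)\,.
$$
The space $M_{j,k}$ of modular forms of weight $(j,k)$ consists of the
holomorphic maps $F$ from the Siegel upper half space $\HH_2$ to $V_j$ with
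$$
F\bigl((a\tau+b)(c\tau+d)^{-1}\bigr)=\rho_{j,k}(c\tau+d)\,F(\tau)
$$
for all $\gamma=(a,b;c,d)$ in $\Gamma_2=\Sp(4,\ZZ)$. The group $\Gamma_2$ has
exactly one non-trivial character $\epsilon$, of order $2$, see \cite{Maass}.
Inserting the factor $\epsilon(\gamma)$ on the right defines the space
$M_{j,k}(\epsilon)$ of forms with character.

Taking $\gamma=-1$ shows that $M_{j,k}=0$ for odd $j$. One also has $M_{j,k}=0$
if $k\leq 0$ and $(j,k)\neq(0,0)$, see \cite{Freitag}. Multiplication of binary
forms makes $M=\oplus_{j,k}M_{j,k}$ a bigraded ring, with subring
$R=\oplus_k M_{0,k}$.

By Koecher's principle every $F\in M_{j,k}$ has an absolutely convergent
expansion
$$
F(\tau)=\sum_{T\geq 0} a(T)\,e^{2\pi i\tr(T\tau)}
$$
over the positive semi-definite half-integral symmetric matrices $T=(t_{il})$,
see \cite{vdG2008}. It is a cusp form if only positive definite $T$ occur, and
the same terminology applies to forms with character. The spaces
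$S_{j,k}\subset M_{j,k}$ of cusp forms thus make up an ideal of $M$.

We call $\tau$ \emph{reduced} if $Y=(y_{il})=\mathrm{Im}(\tau)$ satisfies
$$
|2y_{12}|\leq y_{11}\leq y_{22},\qquad y_{11}\geq \sqrt3/2\,.
$$
By Siegel's reduction theory each $\Gamma_2$-orbit in $\HH_2$ contains a reduced
point, see \cite[Ch.~I]{Klingen}.

\begin{lemma}\label{decay}
For $F\in S_{j,k}$ the function $e^{\pi\tr(Y)/2}\,\|F(\tau)\|$ is bounded on the
set of reduced $\tau$.
\end{lemma}

\begin{proof}
For reduced $\tau$ we have $2Y\geq \mathrm{diag}(y_{11},y_{22})$ and
$y_{ii}\geq 1/2$, and for $T>0$ we have $t_{ii}\geq1$. Hence
$$
2\tr(TY)\geq t_{11}y_{11}+t_{22}y_{22}\geq \tfrac12\tr(Y)+\tfrac14\tr(T)\,.
$$
So the function is at most $\sum_T\|a(T)\|\,e^{-\pi\tr(T)/4}$, which is finite by
absolute convergence at $\tau=(i/8)\,1_2$.
\end{proof}

\section{Binary Sextics and Their Covariants}\label{covariants}

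A \emph{covariant} of degree $d$ and order $j$ is a polynomial map
$h\colon V_6\to V_j$ that is homogeneous of degree $d$ and commutes with
$\SL(2,\CC)$. If $h\neq 0$ then $j$ is even. A scalar matrix $\lambda$ acts by
$\lambda^2$ under $\rho_{6,-2}$ and by $\lambda^{j+2k}$ under $\rho_{j,k}$.
Therefore homogeneity and equivariance together amount to the rule
\begin{equation}\label{cov}
h(\rho_{6,-2}(A)f)=\rho_{j,k}(A)\,h(f)\qquad (A\in\GL(2,\CC)),
\end{equation}
where $d=k+j/2$.

Viewed as polynomials in $x$ and in the coefficients of $f$, the covariants span
a bigraded ring $\Cov$. Those of order $0$ span the ring $I$ of invariants.
The covariants of degree $0$ are the constants. By Schur's lemma those of degree
$1$ are the multiples of the identity map $f\mapsto f$.

The discriminant $D$ is an invariant of degree $10$, and it is irreducible as a
polynomial, see \cite[Ch.~12]{GKZ}. So a covariant that vanishes wherever $D$
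does is the product of $D$ and a covariant. We put
$X^0=\{f\in V_6: D(f)\neq0\}$.

\section{Periods and Cusp Forms}\label{periods}

For $f\in X^0$ let $C_f$ be the compact Riemann surface of genus $2$ with
equation $y^2=f(t,1)$. The entries of the row vector
$$
\omega=(t\,dt/y,\ dt/y)
$$
form a basis of its holomorphic differentials. Choose a symplectic basis
$\alpha_1,\alpha_2,\beta_1,\beta_2$ of $H_1(C_f,\ZZ)$, and let $\Omega_1$ and
$\Omega_2$ be the matrices with rows $\int_{\alpha_i}\omega$ and
$\int_{\beta_i}\omega$ respectively. Riemann's bilinear relations
\cite[Ch.~2, \S 2]{GH} say that $\Omega_1$ is invertible and that, with
$$
P=\Omega_1^{-1},\qquad \tau=\Omega_2P,\qquad Y=\mathrm{Im}(\tau),
$$
we have $\tau\in\HH_2$ and
\begin{equation}\label{riemann}
Y=P^*H_fP\,.
\end{equation}
Here $P^*$ is the conjugate transpose, and the hermitian matrix $H_f$ is given on
column vectors $u\in\CC^2$ by
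\begin{equation}\label{gram}
u^*H_fu=\frac i2\int_{C_f}\omega u\wedge\overline{\omega u}
=2\int_{\CC}\frac{|u_1t+u_2|^2}{|f(t,1)|}\,d\sigma(t)\,,
\end{equation}
with $\sigma$ the Lebesgue measure. We call $(P,\tau)$ a \emph{period pair} and
$\tau$ a \emph{period matrix} of $f$. The cycles can be taken to lie over loops
in $\CC$ that avoid the roots of $f(t,1)$. Keeping these loops fixed, we see that
$(P,\tau)$ locally depends holomorphically on $f$.

For $F\in M_{j,k}$ and $f\in X^0$ we set
\begin{equation}\label{tilde}
\widetilde F(f)=\rho_{j,k}(P)\,F(\tau)\,.
\end{equation}
This operation is linear and respects products.

\begin{lemma}\label{equivariant}
The map $\widetilde F\colon X^0\to V_j$ is well defined and holomorphic, and it
satisfies \eqref{cov}. In particular it is homogeneous of degree $k+j/2$.
\end{lemma}

\begin{proof}
The changes of symplectic basis replace $(\Omega_2,\Omega_1)$ by
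$(a\Omega_2+b\Omega_1,\,c\Omega_2+d\Omega_1)$, with $\gamma=(a,b;c,d)$ running
through $\Gamma_2$. Then $(P,\tau)$ becomes $(P(c\tau+d)^{-1},\gamma\tau)$, which
leaves \eqref{tilde} unchanged. So $\widetilde F$ is well defined and holomorphic.

Let $f'=\rho_{6,-2}(A)f$ and write $(t,1)A=(\ell_1,\ell_2)$. The map
$$
(t,y)\mapsto(\ell_1/\ell_2,\ \det(A)\,y/\ell_2^3)
$$
is an isomorphism $C_{f'}\to C_f$ under which $\omega$ pulls back to
$(\ell_1,\ell_2)\,dt/y=\omega A$. Hence $(AP,\tau)$ is a period pair of $f'$, and
\eqref{cov} follows.
\end{proof}

\begin{lemma}\label{open}
The period matrices of the sextics in $X^0$ contain a non-empty open subset of
$\HH_2$. In particular $\widetilde F\neq0$ if $F\neq0$.
\end{lemma}

\begin{proof}
Fix $f\in X^0$ with $f(t,1)$ of degree $6$. Both $V_6$ and
$\GL(2,\CC)\times\HH_2$ have dimension $7$, so it suffices to show that
$f\mapsto(\Omega_1,\tau)$ has injective derivative. Let $g\in V_6$ be in the
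kernel. Differentiating $\Omega_1$ and $\Omega_2=\tau\Omega_1$ under the integral
sign, we find that
$$
\eta=g(t,1)\,dt/y^3\qquad\text{and}\qquad t\,\eta
$$
have integral zero over the $\alpha_i$ and $\beta_i$. These forms have at most
double poles at the six points with $y=0$ and no other poles. They are odd under
$y\mapsto-y$, so their residues vanish. Hence $\eta=du$ and $t\eta=dv$ for odd
meromorphic functions $u$ and $v$ with at most simple poles at the six points and
no other poles.

The odd function $w=tu-v$ satisfies $dw=u\,dt$. As $dt$ vanishes at the six
points, $w$ is regular there, and being odd it vanishes there. But $w$ has at
most two simple poles, namely over $t=\infty$. So $w=0$, hence $u=0$ and $g=0$.
\end{proof}

We now come to the main step.

\begin{proposition}\label{key}
If $F\in S_{j,k}$ with $k>0$, then $\widetilde F$ extends to a covariant of
degree $k+j/2$ and order $j$ that is divisible by $D$.
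\end{proposition}

\begin{proof}
Let $f\in X^0$ with $\|f\|<1$. Then $|f(t,1)|\leq1$ on the unit disc, and
\eqref{gram} gives
$$
u^*H_fu\geq 2\int_{|t|\leq1}|u_1t+u_2|^2\,d\sigma=\pi|u_1|^2+2\pi|u_2|^2\,.
$$
So both eigenvalues of $H_f$ are at least $1$. The larger one is at least the
diagonal entry
$$
J(f)=2\int_{\CC}\frac{d\sigma(t)}{|f(t,1)|}\,,
$$
and thus $\det H_f\geq J(f)\geq1$. From \eqref{riemann} we obtain
$$
\tr(P^*P)\leq\tr(Y),\qquad
|\det P|^2=\frac{\det Y}{\det H_f}\leq\frac{\tr(Y)^2}{J(f)}\,.
$$
In particular the entries of $P$ have absolute value at most $\tr(Y)^{1/2}$.
Choose the symplectic basis so that $\tau$ is reduced. Then \eqref{tilde} and
Lemma \ref{decay} yield
\begin{equation}\label{bound}
\|\widetilde F(f)\|\leq 2^j\,\tr(Y)^{k+j/2}\,\|F(\tau)\|\,J(f)^{-k/2}
\leq K\,J(f)^{-k/2}\leq K
\end{equation}
with a constant $K$ that depends only on $F$.

By \eqref{bound} and homogeneity, $\widetilde F$ is bounded on every bounded
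subset of $X^0$. By Riemann's theorem on removable singularities it extends
holomorphically to $V_6$. A homogeneous entire function is a polynomial, and
\eqref{cov} persists by continuity. So $\widetilde F$ is a covariant.

Finally, let $0<\|f_0\|<1$ and suppose that $f_0(t,1)$ has a multiple root
$t_0\in\CC$. Since $|t-t_0|^{-2}$ is not integrable near $t_0$, Fatou's lemma
gives $J(f)\to\infty$ as $f\in X^0$ tends to $f_0$. So $\widetilde F(f_0)=0$ by
\eqref{bound}. Every non-zero sextic with $D=0$ is $\GL(2,\CC)$-equivalent to such
an $f_0$. Hence $\widetilde F$ vanishes on the hypersurface $D=0$ and is divisible
by $D$.
\end{proof}

\section{The Covariants of $\chi_{10}$ and $\chi_{6,8}$}\label{two}

For $m=(m',m'')$ with $m',m''\in\{0,1\}^2$ consider the theta series
$$
\vartheta_m(\tau,z)=\sum_{n\in\ZZ^2+m'/2}
e^{\pi i\,(n\tau n^t+n(2z+m'')^t)}\qquad(z\in\CC^2).
$$
Ten of these are even in $z$ and six are odd. Put
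$$
\chi_5=\prod_{m\ \mathrm{even}}\vartheta_m(\tau,0),\qquad
\chi_{6,3}=\prod_{m\ \mathrm{odd}}
\Bigl(x_1\frac{\partial\vartheta_m}{\partial z_1}
+x_2\frac{\partial\vartheta_m}{\partial z_2}\Bigr)(\tau,0)\,.
$$
These are non-zero cusp forms with character $\epsilon$, of weights $(0,5)$ and
$(6,3)$. This comes from the theta transformation formula; see
\cite{Igusa1964, Maass} for the first and \cite[Example 16.1]{CGG} for the second.
We need nothing else about them, so any other normalization would do. The products
$$
\chi_{10}=\chi_5^2\in S_{0,10},\qquad \chi_{6,8}=\chi_5\,\chi_{6,3}\in S_{6,8}
$$
are non-zero, and their quotient
$\chi_{6,-2}=\chi_{6,8}/\chi_{10}=\chi_{6,3}/\chi_5$ is a meromorphic modular form
of weight $(6,-2)$.

By Proposition \ref{key} and Lemma \ref{open}, the covariants
$\widetilde\chi_{10}$ and $\widetilde\chi_{6,8}$ are non-zero, divisible by $D$,
and of degrees $10$ and $11$. Their quotients by $D$ have degrees $0$ and $1$.
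Hence there are $c_0,c_1\in\CC^*$ with
\begin{equation}\label{identify}
\widetilde\chi_{10}(f)=c_0\,D(f),\qquad \widetilde\chi_{6,8}(f)=c_1\,D(f)\,f\,.
\end{equation}
We put $r=c_1/c_0$ and divide the second identity by the first.

\begin{corollary}\label{sextic}
If $(P,\tau)$ is a period pair of $f\in X^0$, then $\chi_5(\tau)\neq0$ and
$$
\rho_{6,-2}(P)\,\chi_{6,-2}(\tau)=r\,f\,.
$$
\end{corollary}

Now let $F\in M_{j,k}$ be any non-zero form, so that $k\geq 0$. Proposition
\ref{key} applies to the cusp form $\chi_{10}F$ and shows that
$c_0\,D\,\widetilde F$ is a covariant divisible by $D$. Cancelling $D$ gives the
following.

\begin{corollary}\label{all}
For every $F\in M_{j,k}$ the map $\widetilde F$ extends to a covariant of degree
$k+j/2$ and order $j$.
\end{corollary}

\section{Modular Forms Obtained from Covariants}\label{main}

By Corollary \ref{all} we have a ring homomorphism
$$
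\mu\colon M\to\Cov,\qquad \mu(F)=r^{-k-j/2}\,\widetilde F\quad(F\in M_{j,k}).
$$
Conversely, let $h$ be a covariant of degree $d$ and order $j$, and put $k=d-j/2$.
By \eqref{cov} with $A$ the factor of automorphy,
$$
\nu(h)=h(\chi_{6,-2})=\chi_5^{-d}\,h(\chi_{6,3})
$$
is a meromorphic modular form of weight $(j,k)$. Thus the holomorphic map
$h(\chi_{6,3})$ is a modular form of weight $(j,6d-j/2)$ with character
$\epsilon^d$, and $\chi_{10}^d\,\nu(h)$ lies in $M$. This defines a ring
homomorphism $\nu$ from $\Cov$ to the bigraded ring
$M_{\chi_{10}}=M[1/\chi_{10}]$, and distinct bidegrees go to distinct weights.

Apply $h$ to the identity of Corollary \ref{sextic}. By \eqref{cov} we get
\begin{equation}\label{inverse}
\rho_{j,k}(P)\,\nu(h)(\tau)=r^d\,h(f)
\end{equation}
for every period pair $(P,\tau)$ of every $f\in X^0$. This shows that $\nu$ is
injective. For $h=\mu(F)$ the right side of \eqref{inverse} equals
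$\widetilde F(f)=\rho_{j,k}(P)F(\tau)$. So $\nu(\mu(F))$ and $F$ agree at all period
matrices, and by Lemma \ref{open} and the identity theorem
$$
\nu(\mu(F))=F\,.
$$
If $F$ lies in $M_{j,k}(\epsilon)$, we apply this to $\chi_5F\in M_{j,k+5}$.
We have proved the result of \cite[\S\S 4 and 6]{CFG}.

\begin{theorem}[Cl\'ery, Faber, van der Geer]\label{thm}
The maps
$$
M\overset{\mu}{\longrightarrow}\Cov\overset{\nu}{\longrightarrow}M_{\chi_{10}}
$$
are injective ring homomorphisms whose composition is the natural inclusion.
They restrict to $R\to I\to R_{\chi_{10}}$. The map $\mu$ sends cusp forms to
multiples of $D$, and $\nu$ is substitution of $\chi_{6,3}/\chi_5$ for the sextic.
Moreover:
\begin{enumerate}
\item[(i)] every non-zero $F\in M_{j,k}$ equals $\chi_5^{-d}\,h(\chi_{6,3})$ for a
unique covariant $h$ of order $j$ and degree $d=k+j/2$;
\item[(ii)] every non-zero $F\in M_{j,k}(\epsilon)$ equals
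$\chi_5^{-d-1}\,h(\chi_{6,3})$ for a unique covariant $h$ of order $j$ and degree
$d=k+5+j/2$.
\end{enumerate}
\end{theorem}

\begin{remark}
Some classical facts have appeared along the way as consequences. The first
identity in \eqref{identify} is usually derived from Thomae's formula.
Corollary \ref{sextic} shows that $C_f$ is isomorphic to the curve
$y^2=\chi_{6,3}(\tau)(t,1)$. This is Bolza's description of the branch points by
the odd theta functions \cite{Bolza}, and it contains Torelli's theorem for
genus $2$.
\end{remark}

\section{An Example: Cusp Forms of Small Weight}

By Theorem \ref{thm} the map $F\mapsto\mu(F)/D$ embeds $S_{j,k}$ in the space of
covariants of order $j$ and degree $e=k+j/2-10$. So $S_{j,k}=0$ if $j+2k<20$.
For $e=0$ and $e=1$ the only cusp forms are the multiples of $\chi_{10}$ and of
$\chi_{6,8}$. For $e=2$ the decomposition
$$
\Sym^2(V_6)\cong V_{12}\oplus V_8\oplus V_4\oplus V_0
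$$
under $\SL(2,\CC)$ gives, up to scalars, one covariant $h$ of each of the orders
$12$, $8$, $4$ and $0$. Each $h(\chi_{6,3})$ is a cusp form because $\chi_{6,3}$ is
one, and it is non-zero because $\nu$ is injective. We recover, without a dimension
formula, that the spaces $S_{12,6}$, $S_{8,8}$, $S_{4,10}$ and $S_{0,12}$ considered
in \cite[\S 7]{CFG} have dimension one.

\end{document}
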